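\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Volume Proof of the Linear Lower Bound\\ for Convex Body Chasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Christianson's theorem that convex body chasing has competitive ratio $\Omega(d)$ in every $d$-dimensional normed space. The original proof embeds a lower bound of Bubeck, Coester, and Rabani for metrical service systems into $\ell_p$, and then reaches general norms through Milman's quotient-of-a-subspace theorem. Ours uses neither result and treats all norms at once. We request random half-spaces, for which the online cost is bounded below by one summation by parts. By duality, the offline cost is the value of a path in the dual unit ball. An induction on the dimension shows that a path of value much larger than $1/d$ needs more volume than the ball has. The only geometric input is Brunn's theorem on parallel slices of a convex body.
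\end{abstract}

\section{Introduction}

In \emph{convex body chasing}, an algorithm controls a point in a normed space $(\R^d,\|\cdot\|)$, initially at $x_0=0$. Nonempty closed convex sets $K_1,K_2,\ldots$ arrive one at a time, and the algorithm must move to some $x_t\in K_t$ before it learns $K_{t+1}$. It pays $\sum_t\|x_t-x_{t-1}\|$. Its \emph{competitive ratio} is the least $R$ such that, on every finite request sequence, its (expected) cost is at most $R$ times the cost of the best offline solution.

The problem is due to Friedman and Linial~\cite{FL}, who proved a lower bound of $\sqrt d$ in Euclidean space. Bubeck, Lee, Li, and Sellke~\cite{BLLS} found the first algorithm with a finite ratio in all dimensions. Linear upper bounds followed in~\cite{AGTG,Sellke}, and Sellke's algorithm is $d$-competitive for any norm. Lower bounds lagged behind: they stood at $\Omega(\max\{\sqrt d,d^{1-1/p}\})$ for $\ell_p$~\cite{BKLLS} and at $\Omega(d^{1/6})$ for arbitrary norms~\cite{Papazov}. Christianson recently closed the gap.

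\begin{theorem}[Christianson~\cite{Chr}]\label{thm:main}
For all $d\ge2$ and all norms on $\R^d$, every deterministic or randomized algorithm for convex body chasing has competitive ratio at least $cd$, where $c>0$ is an absolute constant.
\end{theorem}

The proof in~\cite{Chr} has three parts. It quotes the $\Omega(r^2)$ lower bound of Bubeck, Coester, and Rabani~\cite{BCR} for chasing sets of $O(r)$ vertices in a recursively defined graph. It maps that graph into $\R^{2r+1}$ and shows that movement within convex hulls controls transportation cost in the graph. Finally, it passes from the Euclidean norm to other norms by Milman's quotient-of-a-subspace theorem~\cite{Milman}.

In this paper we replace all three parts by one induction on the dimension, carried out directly in the given norm. It yields Theorem~\ref{thm:main} with $c=10^{-6}$, a constant we have not tried to optimize. We quote only Lagrange multipliers and Brunn's theorem.

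\paragraph{Overview of the proof.}
Let $B$ be the dual unit ball. We run a random process in $2B$ and request half-spaces whose normals are its drifts, that is, its conditional expected steps. Any online algorithm then pays $\Omega(1)$. The offline cost is the greatest average speed of a \emph{shadow}: a path in $B$ that moves along the drifts at rates of its own choosing (Section~\ref{sec:dual}). So we need a process that stays bounded while all of its fast shadows spread out.

In dimension $n$, the last coordinate of our process repeatedly jumps up or down by a fair coin toss and then slides back to zero. Meanwhile, the other coordinates run the $(n-1)$-dimensional process in the current slice of the body. The jumps have mean zero, so a shadow follows only the slides, and its last coordinate performs a random walk. Over $n^2$ tosses this walk strays by about $n$ slide lengths, unless the shadow varies its speed by a relative amount $\Omega(1/n)$. But higher speed requires a slice of larger volume, and the dependence is an $(n-1)$st power. Either way, the $n$th dimension contributes an extra factor $\Omega(n)$ to the volume that the shadow needs (Section~\ref{sec:estimates}). In dimension $d$, a shadow of speed $s$ therefore needs volume $\gamma^d\,d!\,s^d\,|B|$ for a constant $\gamma>0$, and this forces $s=O(1/d)$ (Section~\ref{sec:construction}). Since we take a $d$th root at the end, we can afford to lose a constant factor in every dimension.

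Two ideas come from earlier work. Exploiting the square-root imbalance of fair coins at each level of a recursion is the mechanism of~\cite{BCR}. Spending $O(1)$ coordinates per level, shared by all recursive calls at that level, is from~\cite{Chr}. The dual ball is also the setting of Sellke's upper bound~\cite{Sellke}.

\section{Requests from a process in the dual ball}\label{sec:dual}

A \emph{scheme} in $\R^n$ consists of random points $v_1,\ldots,v_{T+1}\in\R^n$ and random weights $b_1,\ldots,b_T\ge0$ with $\sum_tb_t=1$. They are defined on a finite probability space whose outcomes all have positive probability, and are adapted to a filtration $(\F_t)$. The step from $v_t$ to $v_{t+1}$ has weight $b_t$ and \emph{drift}
\[
 a_t=\E[v_{t+1}-v_t\mid\F_t].
\]
For a fixed outcome, a \emph{shadow} is a sequence of points $w_1,\ldots,w_{T+1}$ together with numbers $\kappa_1,\ldots,\kappa_T\ge0$ such that
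\[
 w_{t+1}-w_t=\kappa_ta_t\qquad(1\le t\le T).
\]
Its \emph{speed} is $\sum_t b_t\kappa_t$. A shadow may depend on the entire outcome.

Fix a norm on $\R^d$, and let $B=\{v:\ip vx\le\|x\|\text{ for all }x\}$ be its dual unit ball.

\begin{lemma}[Slow shadows give a lower bound]\label{lem:dual}
Let $s>0$. Suppose that a scheme has all its points in $2B$ and that, with probability at least $1/2$, every shadow contained in $B$ has speed at most $s$. Then every algorithm has competitive ratio at least $1/(4s)$.
\end{lemma}

\begin{proof}
Let $G$ be the event in the statement. For $t\le T$, request
\[
 K_t=\begin{cases}
 \{x:\ip{a_t}x+b_t\le0\}&\text{if }\Pr(G\mid\F_t)>0,\\
 \{0\}&\text{otherwise},
 \end{cases}
\]
and finish with $K_{T+1}=\{0\}$. We bound both costs using summation by parts: if $x_0=x_{T+1}=0$, then for any vectors $z_t$,
\begin{equation}\label{eq:parts}
 \sum_{t=1}^{T+1}\ip{z_t}{x_t-x_{t-1}}=-\sum_{t=1}^T\ip{z_{t+1}-z_t}{x_t}.
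\end{equation}

\emph{Offline cost.} Fix an outcome in $G$. If $a_t=0$ then $b_t=0$, since otherwise a constant shadow could have arbitrarily large speed. Hence all requests are nonempty. Let $(x_t)$ be an optimal solution. It minimizes a finite convex function subject to affine inequalities, so the Karush--Kuhn--Tucker conditions hold~\cite[Sections 23 and 28]{Rock}. That is, there are subgradients $w_t$ of the norm at $x_t-x_{t-1}$ and multipliers $\kappa_t\ge0$ with
\[
 w_t-w_{t+1}+\kappa_ta_t=0,\qquad \kappa_t(\ip{a_t}{x_t}+b_t)=0\qquad(1\le t\le T).
\]
These subgradients lie in $B$ and satisfy $\ip{w_t}{x_t-x_{t-1}}=\|x_t-x_{t-1}\|$. So they form a shadow in $B$, and by~\eqref{eq:parts} the optimal cost is $-\sum_t\kappa_t\ip{a_t}{x_t}=\sum_t\kappa_tb_t\le s$.

For an outcome outside $G$, the request sequence is a prefix of the sequence of some outcome in $G$, followed by copies of $\{0\}$. By the triangle inequality, it too can be served at cost at most $s$.

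\emph{Online cost.} Fix the algorithm's random seed, if it has one. Its position $x_t$ is then $\F_t$-measurable. We always have $-\ip{a_t}{x_t}\ge0$, and on $G$ we have $-\ip{a_t}{x_t}\ge b_t$. Since $v_t\in2B$, identity~\eqref{eq:parts} gives
\[
 2\,\E\sum_{t=1}^{T+1}\|x_t-x_{t-1}\|
 \ge\E\sum_{t=1}^{T+1}\ip{v_t}{x_t-x_{t-1}}
 =-\E\sum_{t=1}^T\ip{a_t}{x_t}\ge\Pr(G)\ge\frac12 .
\]
Averaging over the seed, we find a request sequence on which the algorithm's expected cost is at least $1/4$.
\end{proof}

\section{Two one-dimensional estimates}\label{sec:estimates}

Throughout this section $n\ge2$. The first estimate makes room for the last coordinate of a scheme, and the second controls the last coordinate of a shadow.

\subsection{Slices of a convex body}

A \emph{convex body} is a compact convex set with nonempty interior, and $|\cdot|$ denotes volume in the appropriate dimension. We call the last coordinate of a point its \emph{height}. The slice of a convex body $V\subseteq\R^n$ at height $y$ is $V_y=\{z\in\R^{n-1}:(z,y)\in V\}$. \emph{Brunn's theorem}~\cite[Lecture 5]{Ball} states that $y\mapsto|V_y|^{1/(n-1)}$ is concave on the compact interval where $V_y\ne\varnothing$. As $V$ is compact, this function is also continuous there. The following consequence is standard.

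\begin{lemma}[An interval of large slices]\label{lem:slices}
For every convex body $V\subseteq\R^n$ there are $\alpha>0$ and a compact interval $J$ such that $|V_y|\ge\alpha$ for all $y\in J$ and $\alpha|J|\ge|V|/4$.
\end{lemma}

\begin{proof}
Let $A=|V_{y_0}|$ be the largest slice volume, and let $J_p=\{y:|V_y|\ge Ae^{-p}\}$. By Brunn's theorem $\log|V_y|$ is concave, so $J_p$ is an interval and $J_p-y_0\subseteq\max\{1,p\}\,(J_1-y_0)$. Therefore
\[
 |V|=A\int_0^\infty e^{-p}|J_p|\,dp\le A|J_1|\int_0^\infty e^{-p}\max\{1,p\}\,dp=(e+1)\,\frac Ae\,|J_1|.
\]
Take $J=J_1$ and $\alpha=A/e$.
\end{proof}

\subsection{A random walk with a concave speed limit}

Let $\eps_1,\ldots,\eps_N$ be independent uniform signs, where $N>n^2$. Put $\eps(u)=\eps_{\lceil u\rceil}$ for $0<u\le N$, and $S(u)=\int_0^u\eps$. Call the signs \emph{typical} if
\begin{equation}\label{eq:typical}
 \frac1N\int_0^{N-k^2}|S(u+k^2)-S(u)|\,du\ge\frac k3\qquad\text{for }k=1,\ldots,n.
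\end{equation}
For fixed $n$, this holds with probability tending to $1$ as $N\to\infty$. Indeed, $Y=S(u+k^2)-S(u)$ is a linear combination of independent signs with $\E Y^2\ge k^2-1/2\ge k^2/2$ and $\E Y^4\le3(\E Y^2)^2$. H\"older's inequality gives $\E|Y|\ge k/\sqrt6>k/3$. The contributions of the unit intervals to the integral in~\eqref{eq:typical} are bounded, and those more than $k^2$ apart are independent. The claim now follows from Chebyshev's inequality.

The factor $n$ in the next lemma is the source of the linear lower bound.

\begin{lemma}[Speed requires volume]\label{lem:walk}
Suppose the signs are typical. Let $\varphi\ge0$ be continuous and concave on a compact interval $I$. Let $h:[0,N]\to I$ be continuous and piecewise linear, and suppose that, except at finitely many points,
\[
 h'(u)=\eps(u)\kappa(u)\qquad\text{with}\qquad0\le\kappa(u)\le\varphi(h(u)).
\]
If $s=\frac1N\int_0^N\kappa$ is the average speed, then
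\[
 \int_I\varphi^{n-1}\ge\frac{n\,s^n}{1152}.
\]
\end{lemma}

\begin{proof}
We may assume $s>0$. Replacing $h,\kappa,\varphi(y)$ by $h/s,\kappa/s,\varphi(sy)/s$, we may assume $s=1$. Write $\max\varphi=\varphi(y_0)=1+\Delta$, where $\Delta\ge0$. For $0\le z\le1+\Delta$, let $\lambda(z)$ be the length of the interval $\{\varphi\ge z\}$. The region under the graph of $\varphi$ is convex, so $\lambda$ is concave. Set $\ell=\lambda(1)$.

By concavity, the mean of $\varphi$ on $\{\varphi\ge1\}$ is at least $1+\Delta/2$. Jensen's and Bernoulli's inequalities give
\begin{equation}\label{eq:area}
 \int_I\varphi^{n-1}\ge\ell\,(1+\Delta/2)^{n-1}\ge\ell+\frac n4\,\ell\Delta .
\end{equation}
It is therefore enough to show that $\ell\ge n/12$ or $\ell\Delta\ge1/288$.

Both $h(u)$ and $y_0$ lie in $\{\varphi\ge\kappa(u)\}$, so $|h(u)-y_0|\le\lambda(\kappa(u))$. Since $\kappa$ has mean $1$ and $\lambda$ is concave,
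\[
 \frac1N\int_0^N|h-y_0|\le\ell,\qquad
 \frac1N\int_0^N|\kappa-1|=\frac2N\int_0^N(\kappa-1)_+\le2\Delta .
\]
Moreover $S'=h'+\eps(1-\kappa)$, so
\[
 |S(u+k^2)-S(u)|\le|h(u+k^2)-y_0|+|h(u)-y_0|+\int_u^{u+k^2}|\kappa-1| .
\]
Inserting this in~\eqref{eq:typical} yields $k/3\le2\ell+2k^2\Delta$. Hence $\ell\ge k/12$ for every $k\in\{1,\ldots,n\}$ with $k\Delta\le1/12$. There are three cases.
\begin{itemize}
\item If $\Delta\le1/(12n)$, take $k=n$ to get $\ell\ge n/12$.
\item If $1/(12n)<\Delta\le1/12$, take $k=\lfloor1/(12\Delta)\rfloor\ge1/(24\Delta)$ to get $\ell\Delta\ge1/288$.
\item If $\Delta>1/12$, choose $i$ with $\int_{i-1}^i\kappa\ge1$. As $h$ is monotone on $[i-1,i]$, we have $\lambda(0)=|I|\ge1$. Concavity of $\lambda$ gives $\ell\ge\Delta/(1+\Delta)>1/13$, so $\ell\Delta>1/156$.\qedhere
\end{itemize}
\end{proof}

\section{The recursive family of schemes}\label{sec:construction}

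We now build a scheme in a small neighborhood of any convex body. Write $Q_n=[-1,1]^n$, and $V^\delta=V+\delta Q_n$ for $V\subseteq\R^n$. Let $\gamma=10^{-4}$.

\begin{proposition}\label{prop:volume}
Let $n\ge1$, let $V\subseteq\R^n$ be a convex body, and let $0<\delta<1$. There is a scheme with all its points in $V^\delta$ for which the following holds with probability at least $1-\delta$. Every shadow contained in $Q_n$, with speed $s$ and convex hull $W$, satisfies
\begin{equation}\label{eq:volume}
 |W^\delta|\ge\gamma^n\,n!\,s^n\,|V| .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, take a single deterministic step of weight $1$ from one endpoint of $V$ to the other. Then $|W|=s|V|$ for every shadow.

Let $n\ge2$, and take $\alpha$ and $J$ from Lemma~\ref{lem:slices}. Translating a scheme does not change its shadows, so we may assume $J=[-r,r]$. Thus $r\alpha\ge|V|/8$. Choose $N$ so that the signs $\eps_1,\ldots,\eps_N$ are typical with probability at least $1-\delta/2$, and set
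\[
 \beta=\gamma^{n-1}(n-1)!\,\alpha,\qquad
 \sigma=4\beta^{-1/(n-1)},\qquad
 L=\Bigl\lceil\frac{r\max\{1,\sigma\}}\delta\Bigr\rceil,\qquad
 \eta=\frac\delta{2NL}.
\]

\medskip\noindent\textbf{The scheme.}
There are $N$ \emph{rounds}, each made of $L$ \emph{calls}. Round $i$ starts at height $-\eps_ir$, and $\eps_i$ is revealed together with the first point of the round.

A call that starts at height $y$ runs, in the first $n-1$ coordinates, a fresh copy of the scheme given by induction for $(V_y,\eta)$. The copy's randomness is revealed according to its own filtration. A step that has weight $b$ in the copy receives weight $b/(NL)$ in the new scheme, and it changes the height by $\eps_irb/L$. Thus each call changes the height by $\eps_ir/L$, each round ends at height $0$, and the weights sum to $1$.

The last point of a call is joined to the first point of the next call by a \emph{linking step} of weight $0$. Within a round, a linking step keeps the height fixed. Between rounds, it moves the height from $0$ to $-\eps_{i+1}r$. Only finitely many lower-dimensional schemes are used, and we pad them to a common length with stationary steps of weight $0$.

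All heights lie in $J$, and the height varies by $r/L\le\delta$ during a call. Since $\eta\le\delta$, all points lie in $V^\delta$. The drifts are as follows.
\begin{itemize}
\item In round $i$, a step with drift $a$ and weight $b$ in its copy has drift $(a,\eps_irb/L)$.
\item The drift of a linking step has last coordinate $0$. Between rounds, this is because the next sign is uniform and independent of the past.
\end{itemize}

\medskip\noindent\textbf{Its shadows.}
With probability at least $1-\delta/2-NL\eta=1-\delta$, the signs are typical and all $NL$ copies satisfy the inductive conclusion. Fix such an outcome, and a shadow in $Q_n$ with speed $s$ and convex hull $W$.

During the $j$th call, $1\le j\le NL$, the first $n-1$ coordinates of the shadow form a shadow of the corresponding copy. Let $W_j\subseteq Q_{n-1}$ be its convex hull, and let $s_j$ be its speed under the copy's own weights. Then
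\begin{equation}\label{eq:calls}
 s=\frac1{NL}\sum_js_j\qquad\text{and}\qquad|W_j^\eta|\ge\beta s_j^{n-1}.
\end{equation}
Since $|W_j^\eta|\le4^{n-1}$, we have $s_j\le\sigma$.

The shadow's height does not change in linking steps. If call $j$ belongs to round $i$, then during this call the shadow's height changes monotonically by $\eps_irs_j/L$, which is at most $\delta$ in absolute value. Let $y$ lie between the shadow's heights at the start and the end of the call. Every point of $W_j$ is then the projection of a point of $W$ whose height is within $\delta$ of $y$. Hence
\begin{equation}\label{eq:slice}
 W_j^\eta\subseteq(W^\delta)_y .
\end{equation}

For $0\le j\le NL$, let $h(j/L)$ be the shadow's height after $j$ calls, divided by $r$. Extend $h$ to $[0,N]$ by linear interpolation. On the interval where $(W^\delta)_{ry}$ is nonempty, define
\[
 \varphi(y)=\bigl(|(W^\delta)_{ry}|/\beta\bigr)^{1/(n-1)},
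\]
which is continuous and concave by Brunn's theorem. For $(j-1)/L<u<j/L$ we have $h'(u)=\eps(u)s_j$, and $s_j\le\varphi(h(u))$ by~\eqref{eq:calls} and~\eqref{eq:slice}. The average speed of $h$ is $s$, so Lemma~\ref{lem:walk} gives
\[
 |W^\delta|=r\beta\int\varphi^{n-1}\ge\frac{r\alpha\,\gamma^{n-1}\,n!\,s^n}{1152}
 \ge\frac{\gamma^{n-1}\,n!\,s^n\,|V|}{9216}\ge\gamma^n\,n!\,s^n\,|V| .\qedhere
\]
\end{proof}

It remains to apply the proposition to the dual ball.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying the norm by a constant does not affect competitive ratios, so assume $B\subseteq Q_d$. Choose $0<\delta\le1/2$ with $\delta Q_d\subseteq B$, so that $B^\delta\subseteq2B$. Proposition~\ref{prop:volume} with $V=B$ gives a scheme in $2B$. With probability at least $1/2$, each of its shadows in $B$, with speed $s$ and convex hull $W$, satisfies
\[
 \gamma^d\,d!\,s^d\,|B|\le|W^\delta|\le|2B|=2^d|B| .
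\]
Since $d!\ge(d/e)^d$, this implies $s\le2e/(\gamma d)$. By Lemma~\ref{lem:dual}, every algorithm has competitive ratio at least $\gamma d/(8e)\ge10^{-6}d$.
\end{proof}

As in~\cite{Chr}, the bound persists if requests must be compact. Intersecting each request with the ball of radius $2e/(\gamma d)$ about the origin keeps the optimal offline solution feasible and only restricts the online algorithm.

\end{document}
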